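\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{X}^s}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\Delta H}
\newcommand{\e}{\varepsilon}
\newcommand{\tss}{\tau^{\bs}_{\bs'}}
\newcommand{\tsx}{\tau^{\bs}_{\cS\setminus\{\bs\}}}
\newcommand{\tmix}{t^{\mathrm{mix}}_\beta}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the low-temperature asymptotics for the\\ multicomponent Widom--Rowlinson model on finite square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

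\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Zocca's theorem on the tunneling and mixing times of the Widom--Rowlinson model with $M$ particle types on a finite square lattice. The energy barrier is bounded from below by stopping a path at a suitable moment and counting empty sites once. It is bounded from above by one explicit sweep. The exponential limit laws follow from symmetry and Kac's formula, and no general theory of metastability is needed. The mixing time statement was originally asserted for every accuracy $0<\e<1$. We prove it for $\e<1-1/M$ and show that it is false for all remaining $\e$.
\end{abstract}

\section{Introduction}
\label{sec1}

Widom and Rowlinson~\cite{WR70} proposed their model as a description of liquid--vapor coexistence. In its two-species form, the only interaction is that unlike particles may not come close to each other. A phase transition was established by Lebowitz and Gallavotti~\cite{LG71} on the lattice and by Ruelle~\cite{R71} in the continuum. The version with $M$ species is due to Runnels and Lebowitz~\cite{RL74}.

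On a finite connected graph the model has $M$ ground states, in each of which one species fills the graph. At low temperature the Metropolis dynamics moves between them only rarely. For square lattices, Zocca~\cite{Z18} found the exponential order of these \emph{tunneling times} and of the \emph{mixing time}, and showed that the rescaled tunneling times are asymptotically exponential. There are analogous theorems for the hard-core and Potts models~\cite{NZB16,NZ19}, and the two-species model with unequal fugacities is treated in~\cite{HNT18}.

The proof in~\cite{Z18} bounds the energy barrier of the torus from below through more than a dozen cases. It also needs several reference paths, two reduction algorithms showing that all other valleys are strictly shallower, the general hitting time theory of~\cite{NZB16}, and an extra argument for $M>2$. The present proof replaces these steps as follows.
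\begin{itemize}
\item We stop a path no later than the moment when the invading species \emph{meets} all, or all but one, of the columns, instead of waiting until it \emph{fills} a row or column. One count then gives the lower bound. There is a single case for the open lattice, a single case for the square torus, and there are two for the other tori.
\item One sweep gives the upper bound. On the square torus we run it halfway and finish by reflection. Superimposing it on an arbitrary configuration replaces the reduction algorithms.
\item The number of returns to the ground states up to a tunneling time is exactly geometric, and by Kac's formula these returns account for almost all of the elapsed time. This gives both exponential laws at once, without any strict comparison between valleys.
\end{itemize}
The only results used without proof are three textbook facts on finite Markov chains, stated in Section~\ref{sec3}.

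Several ingredients come from earlier work. If empty sites are read as searchers, the energy barrier becomes the node search number~\cite{KP86}, which is the pathwidth plus one. Ellis and Warren~\cite{EW08} determined this number for grids and tori, so the values of the barrier go back to them. The lower bounds in Warren's thesis~\cite{W05} use the monotonicity theorem for graph searching, whereas ours apply directly to arbitrary paths. We have not compared the counts in detail. Stopping a growing set when it first meets every row or every column is a classical device for the open grid, cf.~\cite{C75}. Counting two boundary sites per row of a torus appears in~\cite{Z18} and in the recent work~\cite{GMOO26} on treewidth. Column sweeps, the passage through a diamond, and the use of the symmetry between species are all in~\cite{Z18}. Our spectral estimate is the path method of~\cite{HS88,DS91}, with paths built from an ordering of the sites as in~\cite{BKMP05}. Deriving exponential laws from regeneration is classical~\cite{K79}, and observing a chain only on its ground states is the trace method of~\cite{BL10}.

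\section{Model description and main results}
\label{sec2}

Let $K,L\geq 2$ and let $\Lambda$ be the square lattice with $K$ rows and $L$ columns, with open or periodic boundary conditions. Its set of sites is $V$, and $N=KL$. Fix $M\geq2$. A \emph{Widom--Rowlinson (WR) configuration} is a map $\sigma:V\to\{0,1,\dots,M\}$ that never takes two different nonzero values at adjacent sites. The value $0$ marks an empty site and the value $m\geq 1$ a particle of type $m$. We write $\cX$ for the set of WR configurations.

The energy $H(\sigma)$ is minus the number of particles, so that $\D(\sigma):=H(\sigma)+N$ is the number of empty sites. A \emph{move} adds or removes one particle, subject to staying in $\cX$. The Metropolis chain $\{X^\beta_t\}_{t\geq0}$ at inverse temperature $\beta>0$ has transition probabilities
\[
P_\beta(\sigma,\sigma')=\frac{1}{MN}\,e^{-\beta[H(\sigma')-H(\sigma)]^+}\qquad\text{if $\sigma,\sigma'$ differ by a move,}
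\]
and stays in place with the remaining probability.\footnote{In the verbal description of the dynamics in~\cite{Z18}, removals are $M$ times more likely. This amounts to replacing $\beta$ by $\beta-\log M$ and affects none of the results.} It is irreducible, and reversible for the Gibbs measure $\mu_\beta\propto e^{-\beta H}$.

Since $\Lambda$ is connected, the configurations without empty sites are the $M$ constant nonzero ones. They are called \emph{stable} and form the set $\cS$. For $\bs\in\cS$ and $\sigma\in\cX$,
\begin{equation}\label{eq:gibbs}
\mu_\beta(\sigma)=\mu_\beta(\bs)\,e^{-\beta\D(\sigma)},\qquad \mu_\beta(\bs)=\frac1M+O(e^{-\beta}).
\end{equation}
All asymptotics refer to $\beta\to\infty$, and constants may depend on every parameter except $\beta$.

Let $\tau^\sigma_A$ be the first time at which the chain started at $\sigma$ is in $A$, and let
\[
\tmix(\e):=\min\Big\{t\geq0:\ \max_{\sigma\in\cX}\|P^t_\beta(\sigma,\cdot)-\mu_\beta\|_{\TV}\leq\e\Big\}.
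\]

\begin{thm}[Tunneling and mixing at low temperature]\label{thm:main}
In the periodic case assume $K+L\geq6$. Set
\[
\Gamma=\Gamma(\Lambda):=
\begin{cases}
2K&\text{periodic boundary conditions, }K=L,\\
2\min\{K,L\}+1&\text{periodic boundary conditions, }K\neq L,\\
\min\{K,L\}+1&\text{open boundary conditions.}
\end{cases}
\]
For distinct $\bs,\bs'\in\cS$, the following hold as $\beta\to\infty$:
\begin{itemize}
\item[\textup{(i)}] $\PP\big(e^{\beta(\Gamma-\e)}<\tsx\leq\tss<e^{\beta(\Gamma+\e)}\big)\to1$ for every $\e>0$;
\item[\textup{(ii)}] $\beta^{-1}\log\E\tss\to\Gamma$ and $\beta^{-1}\log\E\tsx\to\Gamma$;
\item[\textup{(iii)}] $\tsx/\E\tsx\xrightarrow{d}\mathrm{Exp}(1)$;
\item[\textup{(iv)}] $\tss/\E\tss\xrightarrow{d}\mathrm{Exp}(1)$;
\item[\textup{(v)}] $\beta^{-1}\log\tmix(\e)\to\Gamma$ for every $0<\e<1-1/M$.
\end{itemize}
\end{thm}

This is \cite[Theorem~2.1]{Z18}, except that (v) is asserted there for all $0<\e<1$. The restriction is necessary. By~\eqref{eq:gibbs}, a chain sitting at a stable configuration is already at distance $1-1/M+o(1)$ from equilibrium, and the next proposition shows that (v) fails for every omitted value of $\e$.

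\begin{prop}[The range in (v) is exact]\label{prop:range}
For every lattice in Theorem~\ref{thm:main} and every $1-1/M\leq\e<1$,
\[
\limsup_{\beta\to\infty}\beta^{-1}\log\tmix(\e)\leq\Gamma-1.
\]
\end{prop}

This correction plays no role in the proof of Theorem~\ref{thm:main} and is proved in Appendix~\ref{app}.

\section{Analysis of the energy landscape}
\label{sec3}

A \emph{path} is a finite sequence in $\cX$ whose consecutive terms coincide or differ by a move. Its \emph{height} is the largest value of $\D$ along it. Given distinct $\bs,\bs'\in\cS$, we call the particle type of $\bs$ \emph{gray} and that of $\bs'$ \emph{black}. A \emph{sweep} is a path that only removes gray particles and adds black ones.

\begin{thm}[Energy barrier]\label{thm:barrier}
In the setting of Theorem~\ref{thm:main},
\begin{itemize}
\item[\textup{(i)}] every path from $\bs$ to $\bs'$ has height at least $\Gamma$;
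\item[\textup{(ii)}] some sweep from $\bs$ to $\bs'$ has height at most $\Gamma$.
\end{itemize}
\end{thm}

We prove this in Sections~\ref{sec4}--\ref{sec6}. Here we deduce Theorem~\ref{thm:main} from it, using nothing else about $\Lambda$ except that it is connected.

\begin{lem}[Superimposing a sweep]\label{lem:super}
From every $\sigma\in\cX$ there is a path to $\bs'$ of height at most $\D(\sigma)+\Gamma$.
\end{lem}

\begin{proof}
Let $(\omega_i)$ be the sweep of Theorem~\ref{thm:barrier}(ii), and put
\[
\sigma_i(v):=\begin{cases}\sigma(v)&\text{if $\sigma(v)$ is black or $\omega_i(v)$ is gray,}\\ \omega_i(v)&\text{otherwise.}\end{cases}
\]
A non-black particle of $\sigma_i$ is a particle of $\sigma$ located at a gray site of $\omega_i$. It therefore has no black neighbor in $\sigma$ or in $\omega_i$, and it is compatible with the other particles of $\sigma$. Hence $\sigma_i\in\cX$. A move of the sweep either leaves $\sigma_i$ unchanged or adds or removes one particle, so $(\sigma_i)$ is a path from $\sigma$ to $\bs'$. A site that is empty in $\sigma_i$ is empty in $\sigma$ or in $\omega_i$, so
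\begin{equation}\label{eq:super}
\D(\sigma_i)\leq\D(\sigma)+\D(\omega_i),
\end{equation}
and the last term is at most $\Gamma$.
\end{proof}

We use three standard facts about an irreducible reversible chain $P$ with stationary law $\mu$ on a finite set. See~\cite[Chapters~12 and~13]{LP17} for the first two and~\cite{Kac47} for the third.
\begin{itemize}
\item[(F1)] The second largest eigenvalue $\lambda_2$ satisfies $1-\lambda_2=\min_f\cE(f)/\mathrm{Var}_\mu(f)$. The minimum is over nonconstant $f$, and $\cE(f):=\sum_{\{\eta,\eta'\}}\mu(\eta)P(\eta,\eta')(f(\eta)-f(\eta'))^2$, summed over unordered pairs.
\item[(F2)] If $\rho$ is the largest modulus of an eigenvalue other than $1$, then $\|P^t(\sigma,\cdot)-\mu\|_{\TV}\leq\rho^t/\min_\eta\mu(\eta)$.
\item[(F3)] (Kac's formula.) If $R\geq1$ is the first return time to a nonempty set $S$, then $\sum_{\sigma\in S}\mu(\sigma)\E_\sigma R=1$.
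\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (ii) and (v)]
\emph{Lower bounds.} By reversibility,
\begin{equation}\label{eq:rev}
P^t_\beta(\bs,\eta)\leq\mu_\beta(\eta)/\mu_\beta(\bs)=e^{-\beta\D(\eta)}\qquad\text{for all $t$ and $\eta$.}
\end{equation}
By Theorem~\ref{thm:barrier}(i), the chain must visit some $\eta$ with $\D(\eta)\geq\Gamma$ before it reaches another stable configuration. A union bound gives
\[
\PP\big(\tsx\leq t\big)\leq t\,|\cX|\,e^{-\beta\Gamma}.
\]
Since $\tsx\leq\tss$, this proves the lower bounds in (i) and (ii). Moreover, for $\delta>0$ and uniformly in $t\leq e^{\beta(\Gamma-\delta)}$,
\[
\|P^t_\beta(\bs,\cdot)-\mu_\beta\|_{\TV}\geq\mu_\beta(\cS\setminus\{\bs\})-\PP\big(\tsx\leq t\big)=1-\frac1M-o(1),
\]
which proves the lower bound in (v).

\emph{Upper bounds.} Given $\sigma$, erase the loops from the path of Lemma~\ref{lem:super}. Fewer than $|\cX|$ steps remain, and each step $(\eta,\eta')$ satisfies
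\[
\mu_\beta(\eta)P_\beta(\eta,\eta')=\frac{\min\{\mu_\beta(\eta),\mu_\beta(\eta')\}}{MN}\geq\frac{\mu_\beta(\sigma)e^{-\beta\Gamma}}{MN}.
\]
By Cauchy--Schwarz along the path, every $f:\cX\to\mathbb R$ satisfies
\begin{equation}\label{eq:poincare}
\mu_\beta(\sigma)\big(f(\sigma)-f(\bs')\big)^2\leq MN|\cX|\,e^{\beta\Gamma}\,\cE(f).
\end{equation}
The sum over $\sigma$ of the left-hand side is at least the variance of $f$. So (F1) gives $1-\lambda_2\geq ce^{-\beta\Gamma}$ for a constant $c>0$.

As $\beta\to\infty$, the matrix $P_\beta$ converges to a stochastic matrix that never removes a particle. The limit is triangular when $\cX$ is ordered by particle number, so its eigenvalues are nonnegative. Thus for large $\beta$ all eigenvalues of $P_\beta$ exceed $-1/2$, and
\begin{equation}\label{eq:rho}
\rho\leq1-ce^{-\beta\Gamma}.
\end{equation}
Since $\min_\eta\mu_\beta(\eta)\geq e^{-\beta N}/|\cX|$, (F2) yields $\tmix(\e)=O(\beta e^{\beta\Gamma})$. This completes (v).

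Finally, let $T:=\tmix(1/(4M))$. By~\eqref{eq:gibbs}, for large $\beta$ we have $P_\beta^T(\sigma,\bs')\geq1/(2M)$ for all $\sigma$. Hence $\E\tss\leq2MT=O(\beta e^{\beta\Gamma})$. This completes (ii), and Markov's inequality completes (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
Let $A$ be any nonempty subset of $\cS\setminus\{\bs\}$ and put $\tau:=\tau^\bs_A$. Let $\cG$ be the number of times $1\leq t\leq\tau$ with $X^\beta_t\in\cS$.

The dynamics is invariant under permutations of the types. This has two consequences. First, the probability $p$ that the first return to $\cS$ from one stable configuration occurs at a prescribed different one is the same for all pairs. So $\cG$ is geometric with success probability $|A|p$. Second, the mean return time to $\cS$ is the same from every stable configuration, and by (F3) it equals $1/\mu_\beta(\cS)$.

The time $\tau$ is the total length of the first $\cG$ return intervals, and the event $\{\cG\geq k\}$ is decided when the $k$-th interval begins. By the strong Markov property,
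\[
\E\tau=\sum_{k\geq1}\frac{\PP(\cG\geq k)}{\mu_\beta(\cS)}=\frac{\E\cG}{\mu_\beta(\cS)}.
\]
Thus $\E\cG/\E\tau\to1$. Since $\cG\leq\tau$, it follows that $\E|\tau-\cG|/\E\tau\to0$. By (ii) we have $\E\cG\to\infty$, so the rescaled geometric variable $\cG/\E\cG$ converges in law to $\mathrm{Exp}(1)$. Therefore so does $\tau/\E\tau$.
\end{proof}

\section{Geometry of WR configurations on square lattices}
\label{sec4}

From now on we assume, without loss of generality, that $K\leq L$. The site $(x,y)$ lies in column $x\in\{0,\dots,L-1\}$ and row $y\in\{0,\dots,K-1\}$. In the periodic case the coordinates are residues modulo $L$ and $K$. A \emph{line} is a row or a column. Put $d:=1$ for open and $d:=2$ for periodic boundary conditions.

The first two lemmas serve the lower bounds. For $B\subseteq V$, let $\partial B$ be the set of sites outside $B$ that have a neighbor in $B$.

\begin{lem}[Boundary sites in a line]\label{lem:line}
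\leavevmode
\begin{itemize}
\item[\textup{(a)}] A line that meets $B$ and has $j$ sites outside $B$ contains at least $\min\{j,d\}$ sites of $\partial B$.
\item[\textup{(b)}] If $B$ misses exactly one row, then that row contains a site of $\partial B$. The same holds for columns.
\end{itemize}
\end{lem}

\begin{proof}
For (a), walk along the line from a site of $B$ towards a site outside $B$. The first site outside $B$ lies in $\partial B$. On a cycle with $j\geq2$, the two directions give two different sites. For (b), note that an adjacent row meets $B$.
\end{proof}

Consider a property of subsets of $V$ that is inherited by supersets, holds for $V$ and fails for $\emptyset$. Call $(B,v)$ \emph{pivotal} if $B$ has the property and $B\setminus\{v\}$ does not.

\begin{lem}[Stopping a path]\label{lem:stop}
If $|\partial B|\geq k$ for every pivotal pair $(B,v)$, then every path from $\bs$ to $\bs'$ has height at least $k+1$.
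\end{lem}

\begin{proof}
Stop the path when its set $B$ of black sites first has the property. The last move added a black particle at some site $v$, and $(B,v)$ is pivotal. After this move all sites of $\partial B$ are empty, by the hard-core constraint. Just before it they were empty too, and so was $v$.
\end{proof}

For the upper bounds, let $\ell(x)\in\{1,\dots,L\}$ be the position of column $x$ in the list
\[
0,1,2,3,\dots\quad\text{(open case)},\qquad\qquad 0,1,-1,2,-2,\dots\quad\text{(periodic case)}.
\]
The positions of adjacent columns differ by at most $d$. A \emph{front} is an integer-valued function $h$ on the rows whose values on adjacent rows also differ by at most $d$. It defines the configuration
\[
\eta_h(x,y):=\begin{cases}
\text{black}&\text{if }\ell(x)-h(y)\leq0,\\
\text{empty}&\text{if }1\leq\ell(x)-h(y)\leq d,\\
\text{gray}&\text{if }\ell(x)-h(y)\geq d+1.
\end{cases}
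\]
The quantity $\ell(x)-h(y)$ changes by at most $d$ along an edge of $\Lambda$, so $\eta_h\in\cX$. Each row of $\eta_h$ has at most $d$ empty sites.

\begin{lem}[Advancing a front]\label{lem:front}
Consider a sequence of fronts, each equal to its predecessor or obtained from it by raising one value by one. If $\D(\eta_h)\leq k$ for every front $h$ in the sequence, then a sweep of height at most $k+1$ leads from the first $\eta_h$ to the last.
\end{lem}

\begin{proof}
To raise $h(y)$ by one, first remove the gray particle at position $h(y)+d+1$ of row $y$, then add a black particle at the empty position $h(y)+1$. Skip either step if its position is not in $\{1,\dots,L\}$. The addition is allowed because it produces the configuration of the new front, which lies in $\cX$.
\end{proof}

The \emph{standard sequence} $h_0,\dots,h_n$ starts from $h_0\equiv-d$ and raises the rows $0,1,\dots,K-1$ by one, in turn and repeatedly, until $h_n\equiv L$. The values of each $h_i$ differ by at most one, so each $h_i$ is a front. Also $\eta_{h_0}=\bs$ and $\eta_{h_n}=\bs'$. By Lemma~\ref{lem:front},
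\begin{equation}\label{eq:sweep}
\text{there is a sweep from $\bs$ to $\bs'$ of height at most }dK+1.
\end{equation}

\section{Proofs for periodic boundary conditions}
\label{sec5}

The assumption $K+L\geq6$ means that either $K=L\geq3$, or $K<L$ and $L\geq4$. The next two propositions prove Theorem~\ref{thm:barrier} in these cases.

\begin{prop}[Lower bound]
Every path from $\bs$ to $\bs'$ has height at least $2K$ if $K=L$, and at least $2K+1$ if $K<L$.
\end{prop}

\begin{proof}
\emph{Suppose $K=L$.} Apply Lemma~\ref{lem:stop} to the property of meeting at least $K-1$ rows or at least $K-1$ columns. Let $(B,v)$ be pivotal. By symmetry we may assume that $B$ meets exactly $K-1$ rows and that $v$ is the only site of $B$ in its row. That row has $K-1\geq2$ sites outside $B$. Every other row also has at least two sites outside $B$, because $B\setminus\{v\}$ misses two columns. Lemma~\ref{lem:line} gives
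\[
|\partial B|\geq2(K-1)+1=2K-1.
\]

\emph{Suppose $K<L$.} Call a column \emph{heavy} for $B$ if at most one of its sites lies outside $B$. Call $B$ \emph{tall} if it contains a whole column or has at least two heavy columns, and \emph{wide} if it meets at least $L-1$ columns. Apply Lemma~\ref{lem:stop} to the property of being tall or wide. We show that $|\partial B|\geq2K$ whenever $(B,v)$ is pivotal.

If $B$ is not wide, then it is tall and every row has at least two sites outside $B$. A row that meets $B$ contains two sites of $\partial B$ by Lemma~\ref{lem:line}(a). If a row misses $B$, then $B$ contains no whole column and so has two heavy columns. The row crosses each of these at its only site outside $B$, which lies in $\partial B$. Thus every row contains two sites of $\partial B$, and $|\partial B|\geq2K$.

If $B$ is wide, then it meets exactly $L-1$ columns and $v$ is the only site of $B$ in its column. The set $B\setminus\{v\}$ meets $L-2\geq2$ columns and is not tall. This forces $K\geq3$, since for $K=2$ every column that a set meets is heavy. Hence the column of $v$ is not heavy, and $B$ is not tall either. By Lemma~\ref{lem:line}(a), each column meeting $B$ contains two sites of $\partial B$, except for at most one heavy column, which contains one. The remaining column contains one by Lemma~\ref{lem:line}(b). Therefore
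\[
|\partial B|\geq2(L-1)-1+1\geq2K.\qedhere
\]
\end{proof}

\begin{prop}[Reference path]
There is a sweep from $\bs$ to $\bs'$ of height at most $2K$ if $K=L$, and at most $2K+1$ if $K<L$.
\end{prop}

\begin{proof}
For $K<L$ this is~\eqref{eq:sweep}. Let $K=L$, and write $|y|$ for the distance from $y$ to $0$ on the cycle of length $K$. Then $g(y):=2|y|-1$ is a front with $-1\leq g\leq K-1$.

The minimum of two fronts is a front, so Lemma~\ref{lem:front} applies to the truncated standard sequence $\min\{h_i,g\}$, which runs from $h_0$ to $g$. Each of these fronts has value at most $-1$ on row $0$, so that row has at most one empty site. The total number of empty sites is therefore at most $2K-1$, and we obtain a sweep of height at most $2K$ from $\bs$ to $\eta_g$.

Since $\ell(x)\in\{2|x|,2|x|+1\}$, the site $(x,y)$ of $\eta_g$ is
\[
\text{black if }|x|<|y|,\qquad\text{empty if }|x|=|y|,\qquad\text{gray if }|x|>|y|;
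\]
see Figure~\ref{fig}. Consider the symmetry that exchanges $x$ with $y$ and black with gray. It fixes $\eta_g$ and maps $\bs$ to $\bs'$. The image of our sweep under it, run backwards, is a sweep of the same height from $\eta_g$ to $\bs'$. Concatenate the two.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[black!25] (-3.5,-3.5) grid (3.5,3.5);
\foreach \x in {-3,...,3}{\foreach \y in {-3,...,3}{
\pgfmathtruncatemacro{\tone}{ifthenelse(abs(\x)<abs(\y),100,ifthenelse(abs(\x)>abs(\y),35,0))}
\draw[fill=black!\tone] (\x,\y) circle (0.32);}}
\end{tikzpicture}
\caption{The halfway configuration $\eta_g$ on the $7\times7$ torus, with the origin at the center}
\label{fig}
\end{figure}

\section{Proofs for open boundary conditions}
\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm:barrier} in the open case]
For (i), apply Lemma~\ref{lem:stop} to the property of meeting every row or every column. Let $(B,v)$ be pivotal, and suppose that $B$ meets every row. Then $v$ is the only site of $B$ in its row, and $B\setminus\{v\}$ misses a column. So no row is contained in $B$, and Lemma~\ref{lem:line}(a) gives $|\partial B|\geq K$. If $B$ meets every column, the same argument gives $|\partial B|\geq L\geq K$. Hence every path from $\bs$ to $\bs'$ has height at least $K+1$. Statement (ii) is~\eqref{eq:sweep} with $d=1$.
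\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Failure of the mixing time statement outside its range}
\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Fix $0<\delta<1$ and put $t:=\lceil e^{\beta(\Gamma-1+\delta)}\rceil$. It suffices to show that $\tmix(1-1/M)\leq2t$ for large $\beta$. Norms and inner products of functions are those of $\ell^2(\mu_\beta)$.

\emph{Step 1: from every $\sigma\notin\cS$, some path to $\cS$ has height at most $\D(\sigma)+\Gamma-1$.} Let $v$ be the first site emptied by the sweep in Lemma~\ref{lem:super}. Choose $\bs'$ so that $\sigma(v)$ is empty or black. Before that first move, $\sigma_i=\sigma$. For any later $i$, let $W$ be the set of sites that are empty or black in each of $\sigma$ and $\omega_i$. Then $v\in W$. If all sites of $W$ were black in both configurations, all their neighbors would lie in $W$. This would give $W=V$ and $\sigma=\bs'$, which is excluded. So some site is empty in both configurations, or is empty in one and black in the other, and hence black in $\sigma_i$. In either case~\eqref{eq:super} is strict.

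\emph{Step 2: the chain reaches $\cS$ by time $t$ with high probability.} With the paths of Step~1, the proof of~\eqref{eq:poincare} gives $\cE(f)\geq c'e^{-\beta(\Gamma-1)}\|f\|^2$ for all $f$ vanishing on $\cS$, where $c'>0$. For such $f$ we have $\cE(f)=\langle f,(I-Q)f\rangle$, where $Q$ is the restriction of $P_\beta$ to $\cX\setminus\cS$. The matrix $Q$ is self-adjoint with nonnegative entries, so its norm is its largest eigenvalue, which is at most $1-c'e^{-\beta(\Gamma-1)}$. Hence for $\sigma\notin\cS$,
\[
\PP(\tau^\sigma_{\cS}>t)=(Q^t\mathbf 1)(\sigma)\leq\mu_\beta(\sigma)^{-1/2}\exp(-c'e^{\beta\delta})=O(e^{-\beta}).
\]

\emph{Step 3: the distance to equilibrium from a stable start.} By symmetry, $a:=P^t_\beta(\bs,\bs)$ and $b:=P^t_\beta(\bs,\bs')$ do not depend on the distinct pair $\bs,\bs'$. By~\eqref{eq:rev}, $a+(M-1)b=1-O(e^{-\beta})$. Together with~\eqref{eq:gibbs}, this gives
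\[
\|P^t_\beta(\bs,\cdot)-\mu_\beta\|_{\TV}=\Big(1-\frac1M\Big)|a-b|+O(e^{-\beta}).
\]
The function $f=\mathbf 1_{\bs}-\mathbf 1_{\bs'}$ has mean zero. So by~\eqref{eq:rho}, for large $\beta$,
\[
|a-b|=\frac{|\langle f,P^t_\beta f\rangle|}{\|f\|^2}\leq\rho^t\leq1-\frac c2\,e^{-\beta(1-\delta)}.
\]

The distance to equilibrium does not increase with time. By the strong Markov property at $\tau^\sigma_{\cS}$, Steps~2 and~3 therefore give, for every $\sigma\in\cX$,
\[
\|P^{2t}_\beta(\sigma,\cdot)-\mu_\beta\|_{\TV}\leq\Big(1-\frac1M\Big)\Big(1-\frac c2\,e^{-\beta(1-\delta)}\Big)+O(e^{-\beta}).
\]
For large $\beta$ the right-hand side is less than $1-1/M$.
\end{proof}

\end{document}
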